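\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\sA{\mathcal{A}}\newcommand\sB{\mathcal{B}}
\newcommand\sF{\mathcal{F}}\newcommand\sG{\mathcal{G}}
\newcommand\sH{\mathcal{H}}\newcommand\sI{\mathcal{I}}
\newcommand\sK{\mathcal{K}}\newcommand\sL{\mathcal{L}}
\newcommand\sM{\mathcal{M}}\newcommand\sN{\mathcal{N}}
\newcommand\sO{\mathcal{O}}\newcommand\sP{\mathcal{P}}
\newcommand\PP{\mathbb{P}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}\newcommand\CC{\mathbb{C}}
\newcommand\Gm{\mathbb{G}_m}
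\newcommand\sst{\mathrm{ss}}
\newcommand\ol{\overline}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spl}{Spl}\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[Embeddings in smooth proper stacks]{Embeddings of algebraic spaces and stacks in smooth proper stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every algebraic stack of finite type over a noetherian ring, with
finite diagonal and the resolution property, embeds in a smooth and proper stack
with finite diagonal. In characteristic zero, every proper algebraic space with
the resolution property embeds in a smooth proper algebraic space, and every
proper algebraic space embeds in one with rational singularities.
\end{abstract}

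\maketitle

\section{Introduction}

A quasi-projective scheme is by definition a subscheme of a smooth and proper
scheme, and many constructions in intersection theory and duality begin with the
choice of such an embedding. Beyond the quasi-projective case, embeddings still
exist locally, but the known ways of globalizing them tend to destroy
separatedness. Rydh~\cite{Ryd} embeds every unramified morphism in an \'etale
morphism, which is separated only if the given morphism is already \'etale.
W{\l}odarczyk~\cite{Wlo} embeds every normal variety in a toric prevariety,
which in general cannot be chosen separated.

In this article we show that a \emph{smooth and proper} ambient stack exists as
soon as there are enough vector bundles. No line bundles are needed and there is
no restriction on the characteristic. Throughout, $S$ is a noetherian affine
scheme. A noetherian stack has the \emph{resolution property} if every coherent
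sheaf on it is a quotient of a vector bundle.

\begin{remark}\label{R:naive}
Let $X$ be a stack of finite type over $S$ with affine stabilizers and the
resolution property. By the theorem of Totaro and Gross \cite[Thm.~1.1]{Tot},
\cite[Thm.~A]{Gro17}, we have $X=[U/\GL_n]$ with $U$ quasi-affine. An
equivariant immersion of $U$ in a representation $V$ gives the well-known
immersion of $X$ in the smooth stack $[V/\GL_n]$. Even if $X$ is a projective
scheme, it may have no separated neighborhood in this stack
(Example~\ref{E:flop}).
\end{remark}

\begin{theorem}\label{T:main}
Let $X$ be an algebraic stack of finite type over $S$ with finite diagonal and
the resolution property. Then there is an immersion $X\to E$, closed if $X$ is
proper, in an algebraic stack $E$ which is smooth and proper over $S$ and has
finite diagonal. Moreover:
\begin{enumerate}
\item $E$ has the resolution property, and its non-empty geometric fibers are
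irreducible.\label{TI:res}
\item Given finitely many vector bundles of constant rank on $X$, one can choose
$E$ so that they extend to $E$.\label{TI:ext}
\item If $X$ is an algebraic space (resp.\ a Deligne--Mumford stack), then so is
an open neighborhood of $X$ in $E$. Hence $X$ is closed in a smooth and
separated algebraic space (resp.\ Deligne--Mumford stack) over
$S$.\label{TI:nbhd}
\item If $S$ is the spectrum of a field of characteristic zero and $X$ is an
algebraic space, then $X$ also admits an immersion in a smooth, proper and
rational algebraic space.\label{TI:char0}
\end{enumerate}
\end{theorem}

If mild singularities are allowed, then the resolution property can be dropped.

\begin{theorem}\label{T:general}
Let $X$ be any separated algebraic space of finite type over~$S$.
\begin{enumerate}
\item If $S$ is the spectrum of a field of characteristic zero, then $X$ admits
an immersion in a proper algebraic space which is a good quotient of a smooth
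variety by $\GL_n$. This space is normal and has rational singularities.
\item If $X$ is a scheme and $S$ is arbitrary, then $X$ admits an immersion in a
proper and flat $S$-scheme whose geometric fibers are \'etale-locally isomorphic
to normal toric varieties.
\end{enumerate}
\end{theorem}

\begin{remark}
Proper algebraic spaces over $\CC$ are the same as Moishezon spaces~\cite{Art}.
Thus every Moishezon space with the resolution property is a closed subspace of
a compact complex manifold which is bimeromorphic to a projective space. The
manifold need not be a scheme, even if the given space is one
(Example~\ref{E:surface}).
\end{remark}

\begin{remark}
The hypothesis of Theorem~\ref{T:main} is the weakest one that passes to finite
$X$-spaces. Indeed, if all finite spaces over an algebraic space $X$ embed in
smooth stacks, then $X$ has the resolution property
(Corollary~\ref{C:converse}).
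\end{remark}

\begin{remark}
In the proof of Theorem~\ref{T:main}, resolution of singularities is used only
for~\eqref{TI:char0}. We do not prove the analogue of~\eqref{TI:char0} in
positive or mixed characteristic. There the stack $E$ that we construct may have
wild or non-reduced stabilizers away from $X$.
\end{remark}

Section~\ref{S:examples} contains examples. The stack $E$ will be
$[Z^\sst/G]$, where $Z$ is a smooth projective $G$-scheme and $Z^\sst$ is
defined by the Hilbert--Mumford inequalities for a line bundle which is ample
only on closures of torus orbits. In Section~\ref{S:git} we show that such line
bundles give complete quotients, which need not be projective. In
Section~\ref{S:embedding} we construct $Z$. The idea is that a line bundle of
this kind exists on a singular compactification $\ol U$ of $U$, and that it
spreads to a smooth scheme in which $\ol U$ is an exceptional set. In
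Section~\ref{S:finite} we remove the strictly semistable points, in any
characteristic, and prove Theorem~\ref{T:main}. Theorem~\ref{T:general} is proved
in Section~\ref{S:general}, and Section~\ref{S:applications} gives two
applications. The appendices contain auxiliary results on equivariant rational
maps, on $K$-theory and on complete collineations.

The closest earlier result is due to Kresch~\cite{Kre}. He embeds a separated
Deligne--Mumford quotient stack in a smooth proper one when the base is a field
of characteristic zero and the coarse space is quasi-projective. His proof uses
ordinary geometric invariant theory, and his ambient stack has a projective
coarse space. For schemes with an ample family of line bundles, embeddings in
smooth but possibly non-separated schemes were found by Hausen~\cite{Hau} and
Zanchetta~\cite{Zan}, see also~\cite{BrS}. Embeddings in separated toric
varieties exist only if any two points have a common affine neighborhood, and
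are studied in~\cite{Wlo,Hau}. Complete non-projective quotients go back to
Bia{\l}ynicki-Birula and Sommese~\cite{BBS}. Numerical stability for non-ample
line bundles, and the fact that positivity on orbit curves gives separatedness,
are due to Heinloth~\cite{Hei} and Halpern-Leistner~\cite{HL}.
Section~\ref{S:git} is a self-contained treatment of the case that we need.

\section{Examples}\label{S:examples}

\begin{example}\label{E:flop}
Let $\Gm$ act on $\mathbb{A}^4_k$, with coordinates $x_1,x_2,y_1,y_2$ of weights
$1,1,-1,-1$, and let $W=(\mathbb{A}^4\setminus 0)/\Gm$. The equations $x_iy_j=0$
define a disjoint union $X\subset W$ of two projective lines. The
$k[[\pi]]$-points $(x,\pi y)$ and $(\pi x,y)$ of $W$ agree generically and
specialize to different lines. So no neighborhood of $X$ is separated.

Now add variables $d_{ijl}$ of weight $-2$ and $d'_{ijl}$ of weight $2$, and
define $W'\to W$ by
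$$x_iy_j=\textstyle\sum_l \bigl(x_l^2d_{ijl}+y_l^2d'_{ijl}\bigr).$$
This is a torsor under a vector bundle, and it has the section $d=d'=0$ over
$X$. Suppose that two points with values in a discrete valuation ring differ by
a scalar of valuation $m>0$. Then some left-hand side has valuation exactly $m$,
whereas all right-hand sides have valuation at least $2m$. This is impossible,
so $W'$ is a smooth \emph{separated} scheme containing $X$. Equations of this
shape reappear in Lemma~\ref{L:exceptional}.
\end{example}

\begin{example}\label{E:surface}
Every separated two-dimensional scheme of finite type over a field has the
resolution property~\cite{Gro12}. So Theorem~\ref{T:main} applies to it, whether
or not it is reduced or normal. There are proper normal complex surfaces $X$
with trivial Picard group~\cite{Sch}. Such an $X$ embeds in a smooth proper
algebraic space. It embeds in no smooth separated scheme, since such schemes
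have ample families of line bundles.
\end{example}

\begin{example}
The stack $\ol{\mathcal M}_{g,n}(\PP^r,d)$ of stable maps is proper over $\ZZ$
with finite diagonal, but in general it is not Deligne--Mumford~\cite{AO}. It is
the quotient of a subscheme of a Hilbert scheme by $\PGL_N$ and therefore has
the resolution property \cite[Thm.~2.1]{Tot}. So it is a closed substack of a
smooth proper stack over $\ZZ$ with finite diagonal.
\end{example}

\section{Orbit-ample line bundles}\label{S:git}

From now on $G$ is a finite product of general linear groups over $\ZZ$ and
$T\subseteq G$ is the diagonal torus. Note that $G$-torsors over local rings are
trivial. A \emph{representation} is a finite free $\ZZ$-module with an action of
$G$. We use the same letter for its base changes, and $\PP(V)$ denotes the space
of lines in $V$. We will often use the following fact
\cite[\S\S1.5, 2.2]{Ser}.
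\begin{itemize}
\item[(R)] Any finite set of global sections of an equivariant quasi-coherent
sheaf on a noetherian $G$-scheme lies in the image of an equivariant
homomorphism from a representation.
\end{itemize}
A \emph{projective $G$-scheme} is a projective $S$-scheme with an action of $G$
which admits an ample $G$-line bundle. By (R), every $G$-line bundle on it has
the form $\sA_1\otimes\sA_2^{-1}$, where $\sA_i$ is the restriction of $\sO(1)$
along an equivariant closed immersion in some $\PP(V_i)$. Statements which are
additive in the line bundle thus need only be checked for $\sO(1)$. The
\emph{state} of a geometric point $[x]$ of $\PP(V)$ is the set of $T$-weights in
which $x$ has a non-zero component.

Let $\sM$ be a $G$-line bundle on a projective $G$-scheme $Z$. For a geometric
point $z\colon\Spec k\to Z$ and a cocharacter $\lambda$ of $G_k$, let
$\mu(z,\lambda)$ be the weight of $\lambda$ on the fiber of $\sM$ at
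$\lim_{t\to0}\lambda(t)z$. If $\sM=\sO(1)$ and $z=[\sum x_i]$, where $x_i$ has
$\lambda$-weight $i$, then $\mu(z,\lambda)=-\min\{i: x_i\neq0\}$. It follows that
in general $\mu(z,\lambda)+\mu(z,\lambda^{-1})$ is the degree of $\sM$ along the
morphism $\PP^1_k\to Z$ which extends $t\mapsto\lambda(t)z$.

\begin{definition}
The point $z$ is \emph{semistable} if $\mu(z,\lambda)\geq0$ for all $\lambda$.
The bundle $\sM$ is \emph{orbit-ample} if, for every geometric point $z$, it is
ample on the closure of $Tz$ in $Z_k$. A \emph{$T$-curve} is the closure of a
one-dimensional $T$-orbit in a geometric fiber of $Z$.
\end{definition}

If $\lambda$ fixes a semistable point $z$, then $\mu(z,\lambda)=0$. Every
cocharacter of $G_k$ is conjugate to one of $T$. So for orbit-ample $\sM$ we have
\begin{equation}\label{E:positive}
\mu(z,\lambda)+\mu(z,\lambda^{-1})\geq 0,\quad
\text{with equality if and only if $\lambda$ fixes $z$.}
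\end{equation}

\begin{lemma}\label{L:curves}
A $G$-line bundle is orbit-ample if and only if it has positive degree on every
$T$-curve. The degrees of a given $G$-line bundle on $T$-curves are bounded.
\end{lemma}
\begin{proof}
The normalization of $\ol{Tz}$ is a complete toric variety, and its invariant
curves map finitely onto $T$-curves. So the first claim is the toric Kleiman
criterion \cite[Thm.~6.3.13]{CLS}. The degree of $\ol{Tz}\subseteq\PP(V)$ depends
only on the state of $z$, and there are finitely many states. This gives the
second claim.
\end{proof}

For the rest of this section $\sM$ is orbit-ample. Our tool is a non-archimedean
Kempf--Ness function, as used for ample bundles by Burnol~\cite{Bur}. Let $R$ be
a discrete valuation ring over $S$ with fraction field $K$, uniformizer $\pi$ and
normalized valuation $v$. Extend $v$ to an algebraic closure $\ol K$ and let
$\ol R$ be its valuation ring. A point $y\in Z(\ol K)=Z(\ol R)$ has a reduction
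$\ol y$, which is a geometric point of $Z$. The fiber $\sM_y$ contains a
canonical $\ol R$-lattice, so its elements have a valuation. Fix $z\in Z(K)$ and
$0\neq\xi\in\sM_z$, and define the \emph{height}
$$h\colon G(\ol K)\to\QQ,\qquad h(g)=v(g\xi),\quad\text{where }g\xi\in\sM_{gz}.$$
It is invariant under left multiplication by $G(\ol R)$. For $\sO(1)$ and $z=[x]$
it equals $-v(gx)$ up to a constant. From this formula and additivity we get, for
every cocharacter $\lambda$ of $G_{\ol K}$,
\begin{equation}\label{E:slope}
h(\lambda(a))=\mu(z,\lambda)\,v(a)+O(1)\qquad\text{as }v(a)\to+\infty.
\end{equation}

Now let $\lambda$ be a cocharacter of $G_{\ol R}$ and let $g\in G(\ol K)$. For
$s\in\QQ$ put $h_{g,\lambda}(s)=h(\lambda(a)g)$, where $v(a)=s$. For $\sO(1)$,
with $gx=\sum x_i$ the $\lambda$-weight decomposition, this is
\begin{equation}\label{E:tropical}
\text{const}-\min_i\bigl(v(x_i)+is\bigr).
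\end{equation}
Hence $h_{g,\lambda}$ is always piecewise linear. Its right and left derivatives
at $s$ are $\mu(\ol y,\lambda)$ and $-\mu(\ol y,\lambda^{-1})$, where
$y=\lambda(a)gz$. By~\eqref{E:positive} the function $h_{g,\lambda}$ is
\emph{convex}, and it has a break at $s$ if and only if $\lambda$ does not fix
$\ol y$. In particular its breaks are the same as those of~\eqref{E:tropical},
for any equivariant embedding $Z\subseteq\PP(V)$.

\begin{lemma}\label{L:minimum}
The reduction of $gz$ is semistable if and only if $h$ attains its minimum at $g$.
\end{lemma}
\begin{proof}
By the theory of elementary divisors, every element of $G(\ol K)$ has the form
$g_0\lambda(a)g$, where $g_0\in G(\ol R)$, $\lambda$ is a cocharacter of
$G_{\ol R}$ and $v(a)>0$. By convexity, $h$ is therefore minimal at $g$ if and
only if $\mu(\ol{gz},\lambda)\geq0$ for all such $\lambda$. Every cocharacter over
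the residue field of $\ol R$ lifts to $\ol R$, since it is conjugate to one of
$T$.
\end{proof}

Recall from~\cite{AHH} the stacks
$$\ol{\mathrm{ST}}_R=\bigl[\Spec\bigl(R[t,u]/(tu-\pi)\bigr)/\Gm\bigr]
\quad\text{and}\quad\Theta_R=[\Spec R[t]/\Gm],$$
where $t$ and $u$ have opposite weights $\pm1$. Each has one closed point $0$. A
stack over $S$ with affine diagonal is \emph{S-complete} (resp.\
\emph{$\Theta$-reductive}) if, for every $R$, every morphism to it from
$\ol{\mathrm{ST}}_R\setminus0$ (resp.\ $\Theta_R\setminus0$) extends across $0$.

\begin{proposition}\label{P:git}
Let $\sM$ be an orbit-ample line bundle on a projective $G$-scheme $Z$. The
semistable points are the geometric points of an invariant open subscheme
$Z^\sst$, and the following hold.
\begin{enumerate}
\item $[Z^\sst/G]\to S$ satisfies the existence part of the valuative criterion
for properness.\label{PI:exist}
\item $[Z^\sst/G]$ is S-complete and $\Theta$-reductive.\label{PI:complete}
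\item If no semistable point is fixed by a non-trivial cocharacter, then
$[Z^\sst/G]$ is proper over $S$ with finite diagonal.\label{PI:proper}
\item Let $\sigma$ be an invariant section of $\sM$ and let $z$ be a geometric
point with $\sigma(z)\neq0$. Then $z$ is semistable, and $\sigma$ vanishes nowhere
on the closure of $Gz$ in $Z^\sst_k$.\label{PI:section}
\end{enumerate}
\end{proposition}
\begin{proof}
Embed $Z$ in $\PP(V_1)\times\PP(V_2)$ so that $\sM=\sO(1,-1)$. For cocharacters
$\lambda$ of $T$, the number $\mu(z,\lambda)$ depends only on $\lambda$ and the two
states of $z$. So the set $\Sigma\subseteq Z$ where one of these numbers is
negative is constructible. The unstable points are those over the image of
$G\times\Sigma\to Z$, which is constructible by Chevalley's theorem. If a point
$z\in Z(R)$ has semistable reduction, then $h$ is bounded below by
Lemma~\ref{L:minimum}, and so $z_{\ol K}$ is semistable by~\eqref{E:slope}. The
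semistable locus is thus constructible and stable under generization, hence open.

\eqref{PI:exist} Let $z\in Z^\sst(K)$. We may assume that $R$ is complete. Choose
an integral normal projective $R$-scheme $P$ which contains $G_K$ as an open
subscheme and on which the orbit map of $z$ extends to $\varphi\colon P\to Z$. For
instance, normalize the closure of the graph of the orbit map in a projective
model. Then $g\mapsto g\xi$ is a rational section $\theta$ of $\varphi^*\sM$. Let
$L$ be the function field of $P$ and $\gamma\in G(L)$ the generic point. A prime
divisor $F\subset P$ defines a discrete valuation ring $R_F\subset L$ with
valuation $v_F$, and the order of $\theta$ along $F$ is $v_F(\gamma\xi)$.

If $F$ dominates $\Spec R$, then $K\subset R_F$. So $z$ has semistable reduction
with respect to $v_F$, and Lemma~\ref{L:minimum} gives
$v_F(\gamma\xi)\geq v_F(\xi)=0$. Among the components of the special fiber,
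choose $F$ so that $v_F(\gamma\xi)/v_F(\pi)=b/m$ is minimal, where $m>0$. Since
$P$ is normal, $\theta^m\pi^{-b}$ is a regular section of $\varphi^*\sM^m$. Every
$g\in G(\ol L)$ extends to an $\ol{R_F}$-point of $P$. Therefore
$m\,v_F(g\xi)\geq b\,v_F(\pi)$, with equality for $g=\gamma$. By
Lemma~\ref{L:minimum} we get $\gamma z\in Z^\sst(R_F)$. As $R_F$ dominates $R$,
this proves~\eqref{PI:exist}.

\eqref{PI:complete} Fix an equivariant embedding $Z\subseteq\PP(V)$. A morphism
from $\ol{\mathrm{ST}}_R\setminus0$ is given by $z,z'\in Z^\sst(R)$ and
$g\in G(K)$ with $z'=gz$. After translating $z$ and $z'$ by elements of $G(R)$, we
have $g=\lambda(\pi)$ for a cocharacter $\lambda$ of $T$. The convex function
$h_{1,\lambda}$ is minimal at $0$ and at $1$, so it is constant on $[0,1]$. Write
$z=[\sum x_i]$. Then~\eqref{E:tropical} has no break in $(0,1)$, so one index $j$
realizes the minimum on all of $[0,1]$. Scale so that $v(x_j)=0$. Then
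$v(x_i)\geq\max(0,j-i)$ for all $i$. Hence the vector
\begin{equation}\label{E:extension}
\textstyle\sum_i t^{i-j}x_i
\end{equation}
has coordinates in $R[t,u]/(tu-\pi)$, and it vanishes nowhere. It defines a
$\lambda$-equivariant morphism to $Z$ which equals $\lambda(t)z$ where $t\neq0$ and
$\lambda(u^{-1})z'$ where $u\neq0$. The origin maps to $[\ol{x_j}]$, which is the
reduction of $\lambda(\pi^{1/2})z$. This point is semistable by
Lemma~\ref{L:minimum}. So we have extended the morphism.

A morphism from $\Theta_R\setminus0$ gives a point $z\in Z^\sst(R)$ and a
filtration over $K$ of the standard representation of each factor of $G$. These
filtrations extend to split filtrations over $R$. So they are defined by a
cocharacter $\lambda$ of $G_R$, and the morphism is induced by
$t\mapsto\lambda(t)z$. The limit of $\lambda(t)z_K$ is semistable and fixed by
$\lambda$, whence $\mu(z_{\ol K},\lambda)=0$. Thus $h_{1,\lambda}$ is convex,
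minimal at $0$ and bounded on $[0,\infty)$, and so it is constant there. As
before we find $j$ such that, after scaling, $v(x_j)=0$, $v(x_i)\geq0$ for all $i$,
and $x_i=0$ for $i<j$. Now~\eqref{E:extension} has coordinates in $R[t]$ and gives
the extension, since $[\ol{x_j}]$ is the reduction of $\lambda(\pi)z$.

\eqref{PI:proper} In the first half of the proof of~\eqref{PI:complete}, the
semistable point $[\ol{x_j}]$ is fixed by $\lambda$. Under the present hypothesis
$\lambda$ is therefore trivial, that is, $g\in G(R)$. So the affine morphism
$G\times Z^\sst\to Z^\sst\times_S Z^\sst$ is proper, hence finite. Properness of
the stack now follows from~\eqref{PI:exist}.

\eqref{PI:section} Let $R$ be a discrete valuation ring containing $k$, regard $z$
as a constant $R$-point, and take $\xi=\sigma(z)$. Then
$h(g)=v(\sigma(gz))\geq0=h(1)$, so $z$ is semistable. Any point in the closure of
$Gz$ is the reduction of $gz$ for suitable $R$ and $g\in G(K)$. If it is
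semistable, then $h(g)=0$, which means that $\sigma$ does not vanish there.
\end{proof}

\section{The equivariant embedding}\label{S:embedding}

In this section $U$ is a quasi-affine $G$-scheme of finite type over $S$ which
admits an invariant \emph{affine} morphism $U\to X_0$ to a separated algebraic
space of finite type over $S$. We also fix an equivariant morphism from $U$ to a
smooth projective $G$-scheme $Y$.

\begin{proposition}\label{P:embedding}
There are a tower of equivariant projective bundles $Z\to Y$, an equivariant
immersion $U\to Z$ over $Y$ with schematic closure $\ol U$, an orbit-ample line
bundle $\sM$ on $Z$, and an invariant section $\sigma$ of $\sM|_{\ol U}$ whose
non-vanishing locus is $U$.
\end{proposition}

We first construct $\ol U$, and then a smooth scheme around it.

\begin{lemma}\label{L:compactify}
There is a projective $G$-scheme $\ol U$ over $Y$ which contains $U$ as a
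schematically dense open subscheme, and which carries an orbit-ample line bundle
$\sL$ with an invariant section $\sigma$ whose non-vanishing locus is $U$.
\end{lemma}
\begin{proof}
By Nagata's theorem for algebraic spaces~\cite{CLO}, $X_0$ is open in a proper
algebraic space $C$. After blowing up the boundary we may assume that $X_0\to C$
is affine. Then $p\colon U\to C$ is affine and of finite type. Choose a coherent
$G$-subsheaf $\sG\subseteq p_*\sO_U$ which generates this algebra. The algebraic
space $Q=\Proj_C\Sym(\sG\oplus\sO_C)$ is proper over $S$. The bundle $\sO_Q(1)$ has
an invariant section $e$, and $U$ is closed in its non-vanishing locus $Q_e$.

By (R) there is an equivariant immersion of $U$ in a representation $V$. Let $P$
be the schematic closure of $U$ in $\PP(V\oplus\sO)$. By Lemma~\ref{L:indet} there
is a blow-up $\ol U\to P$, in an invariant center disjoint from $U$, such that
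$U\to Q\times_S Y$ extends equivariantly to $\ol U$. Write $q\colon\ol U\to Q$ for
the first component. The dense open immersion $U\to q^{-1}(Q_e)$ is proper, so
$q^{-1}(Q_e)=U$. By construction $\ol U$ has an ample $G$-line bundle $\sA$ with
an invariant trivialization $\tau$ over $U$.

Put $\sL=\sA\otimes q^*\sO_Q(m)$. For $m\gg0$ the section $\tau e^m$ extends to a
section $\sigma$ of $\sL$ which vanishes outside $U$. It is invariant by schematic
density. The closure of a $T$-orbit maps into a fiber of $Q\to C$. So
$q^*\sO_Q(1)$ is nef on it, and $\sL$ is ample on it.
\end{proof}

The next lemma is a relative and compactified form of Jouanolou's trick.

\begin{lemma}\label{L:exceptional}
Let $\ol U$ be a closed invariant subscheme of a projective $G$-scheme $Z_0$. There
are a $G$-vector bundle $\sK$ on $Z_0$ and an equivariant closed immersion
$\ol U\to Z=\PP(\sK)$ over $Z_0$ with the following property. The line bundle
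$\sN=\sO_Z(1)$ is equivariantly trivial on $\ol U$, and it has positive degree on
every integral complete curve, in a geometric fiber of $Z$, which is not contained
in $\ol U$.
\end{lemma}
\begin{proof}
Let $\sA$ be a sufficiently ample $G$-line bundle on $Z_0$. By (R) there are
representations $F$ and $D$, an invariant section $f$ of $F\otimes\sA$ with zero
scheme $\ol U$, and an equivariant surjection
$c\colon D\otimes\sA^{-1}\to F\otimes\sA$. Let $\sK$ be the kernel of the surjection
$$(c,-f)\colon(D\otimes\sA^{-1})\oplus\sO\to F\otimes\sA.$$
The tautological line on $Z=\PP(\sK)$ is given by sections $d$ of
$D\otimes\sA^{-1}\otimes\sN$ and $e$ of $\sN$, without common zeros, and
$$Z=\{[d:e]\;:\;c(d)=ef\}.$$
The closed subscheme $d=0$ projects isomorphically onto $\ol U$, and $e$
trivializes $\sN$ on it. If a curve $\Gamma$ is not contained in this subscheme,
then some coordinate of $d$ is a non-zero section of $\sA^{-1}\otimes\sN$ on
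$\Gamma$. Hence $\deg_\Gamma\sN\geq\deg_\Gamma\sA$. The right-hand side is positive
unless $\Gamma$ lies in a fiber of $Z\to Z_0$, and $\sN$ is ample on those fibers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:embedding}]
Take $\ol U$, $\sL$ and $\sigma$ as in Lemma~\ref{L:compactify}. Embed $\ol U$ in
$Z_0=\PP(V_1)\times\PP(V_2)\times Y$ so that $\sL$ is the restriction of
$\sO(1,-1)$. Take $Z$ and $\sN$ as in Lemma~\ref{L:exceptional} and put
$\sM=\sO(1,-1)\otimes\sN^m$. Then $\sM|_{\ol U}=\sL$, so $\sM$ has positive degree
on the $T$-curves in $\ol U$. On all other $T$-curves, $\sN$ has degree at least
$1$ and $\sO(1,-1)$ has bounded degree. By Lemma~\ref{L:curves}, $\sM$ is
orbit-ample for $m\gg0$.
\end{proof}

\section{The case of finite stabilizers}\label{S:finite}

To apply Proposition~\ref{P:git}\,\eqref{PI:proper} we must get rid of semistable
points which are fixed by a non-trivial cocharacter. A small change of the
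linearization does not suffice in general, because a stabilizer may be
semisimple. Kirwan's blow-ups would need linearly reductive stabilizers. Instead
we choose $Y$ so that line bundles detect all cocharacters.

\begin{lemma}\label{L:detect}
Let $U$ be a non-empty quasi-affine $G$-scheme of finite type over $S$ with finite
stabilizers. There are a smooth projective $G$-scheme $Y$ with geometrically
integral and rational fibers, an equivariant morphism $U\to Y$, and $G$-line
bundles $\sP_1,\dots,\sP_r$ on $Y$ such that:
\begin{enumerate}
\item each $\sP_j$ is equivariantly trivial on $U$;
\item if a non-trivial cocharacter fixes a geometric point $y$ of $Y$, then it has
non-zero weight on the fiber at $y$ of some $\sP_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $U$ equivariantly in $V_S$ for a representation $V$. Regard $V$ as an affine
space over $\ZZ$ and let $W\subseteq V$ be the open locus of points with finite
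stabilizer. Then $W$ is connected and $U$ maps to $W$. We construct $Y$ over $\ZZ$
with a morphism from $W$, and then base change to $S$.

Proposition~\ref{P:K} gives two representations $F_1$ and $F_2$ with the following
properties. They have different characters on every non-trivial cocharacter, and
on $W$ they have equivariant filtrations by subbundles with isomorphic graded
pieces. Let $\mathrm{Fl}_i$ be the variety of flags in $F_i$ of the corresponding
type, and let $A_{i,l}$ be the non-zero graded pieces of the universal flag. Let
$Y$ be the fiber product over $\mathrm{Fl}_1\times\mathrm{Fl}_2$ of the schemes of
complete collineations $\Col(A_{1,l},A_{2,l})$, see Appendix~\ref{A:col}. Let the
$\sP_j$ be all their tautological line bundles.

The filtrations and the isomorphisms between their graded pieces define an
equivariant morphism $W\to Y$. The exterior powers of these isomorphisms
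trivialize the $\sP_j$ on $W$. Suppose that $\lambda$ fixes $y$ and has weight zero
on all $\sP_j$ at $y$. By Lemma~\ref{L:col}, the fibers of $A_{1,l}$ and $A_{2,l}$
at $y$ are isomorphic as representations of $\lambda$, for every $l$. Hence so are
$F_1$ and $F_2$, and $\lambda$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $X\neq\emptyset$. Write $X=[U/\GL_n]$ with $U$ quasi-affine as in
Remark~\ref{R:naive}. Replace $U$ by its fiber product over $X$ with the frame
bundles of the vector bundles in~\eqref{TI:ext}. Then $X=[U/G]$, the scheme $U$ is
still quasi-affine, and the given bundles come from representations of $G$.

The coarse moduli space $X_0$ of $X$ is separated and of finite type over $S$, and
$X\to X_0$ is proper and quasi-finite~\cite{KM}. There is a finite surjection
$X'\to X$ from a scheme \cite[Thm.~2.7]{EHKV}. Then $X'$ is finite over $X_0$, so
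$U\times_XX'$ is affine over $X_0$. It is also finite and surjective over $U$. By
Chevalley's theorem $U\to X_0$ is affine. So we may take $Y$ and the $\sP_j$ as in
Lemma~\ref{L:detect}, and then $Z$, $\sM$, $\ol U$ and $\sigma$ as in
Proposition~\ref{P:embedding}. The scheme $Z$ is smooth over $S$.

Fix an equivariant embedding $Z\subseteq\PP(V)$. Whether a cocharacter of $T$ fixes
a geometric point depends only on the state of the point. So there are non-trivial
cocharacters $\lambda_1,\dots,\lambda_s$ of $T$ such that every geometric point
fixed by a non-trivial cocharacter of $G$ has a $G$-translate in one of the fixed
loci $Z^{\lambda_i}$. Consider the finitely many pairs $(\lambda_i,\Phi)$, where
$\Phi$ is a connected component of $Z^{\lambda_i}$. A $G$-line bundle has a constant
$\lambda_i$-weight along $\Phi$, and for each pair this weight is non-zero for some
$\sP_j$. Choose integers $a_j$ such that $\sP=\bigotimes_j\sP_j^{a_j}$ has non-zero
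weight for every pair. Let $\tau$ be an invariant trivialization of $\sP|_U$.

Put $\sM'=\sM^m\otimes\sP$. For $m\gg0$:
\begin{itemize}
\item $\sM'$ is orbit-ample, by Lemma~\ref{L:curves};
\item $\sM'$ has non-zero weight for every pair $(\lambda_i,\Phi)$, so no
$\sM'$-semistable point is fixed by a non-trivial cocharacter;
\item $\sigma^m\tau$ extends to an invariant section of $\sM'|_{\ol U}$.
\end{itemize}
Let $Z^\sst$ be the semistable locus of $\sM'$ and put $E=[Z^\sst/G]$. By
Proposition~\ref{P:git}\,\eqref{PI:proper}, the smooth stack $E$ is proper with
finite diagonal. Semistability of a point of $\ol U$ can be tested in $\ol U$. So
Proposition~\ref{P:git}\,\eqref{PI:section} gives $U\subseteq Z^\sst$, and we obtain
an immersion $X\to E$. It is closed if $X$ is proper.

\eqref{TI:res} Since $Z^\sst$ has an ample $G$-line bundle, (R) shows that $E$ has
the resolution property. The geometric fibers of $Z$ are irreducible.

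\eqref{TI:ext} Representations of $G$ define vector bundles on $E$.

\eqref{TI:nbhd} The inertia of $E$ is finite over $E$. So the locus where the
stabilizer is trivial (resp.\ unramified) is open, and it contains $X$. After
removing $\ol X\setminus X$ from it, $X$ is closed.

\eqref{TI:char0} The coarse space $E_0$ of $E$ is an integral proper algebraic
space. By~\eqref{TI:nbhd}, $X$ is a subspace of its smooth locus. Functorial
resolution of singularities \cite[Thm.~3.36]{Kol} commutes with \'etale morphisms
and hence applies to algebraic spaces. It gives a smooth proper $E_1\to E_0$ which
is an isomorphism over the smooth locus. The torsor $Z^\sst\to E$ is generically
trivial, and $Z$ and $G$ are rational. So $E_1\times\PP^{\dim G}$ is rational, and
it contains $X$.
\end{proof}

\section{The general case}\label{S:general}

We say that $X$ is a \emph{good quotient} of a $G$-scheme $U$ if it is a good
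moduli space of $[U/G]$ in the sense of~\cite{Alp}. We use the existence theorem of
Alper, Halpern-Leistner and Heinloth \cite[Thms.~A and~5.4]{AHH} in the following
form. \emph{Let $\mathcal{E}$ be a stack of finite type over $S$ with affine
diagonal which is S-complete and $\Theta$-reductive. Assume that $S$ is a
$\QQ$-scheme or that all stabilizers are linearly reductive. Then $\mathcal{E}$ has
a separated good moduli space of finite type. This space is proper if $\mathcal{E}$
satisfies the existence part of the valuative criterion.}

\begin{theorem}\label{T:good}
Assume that $S$ is a $\QQ$-scheme or that $G$ is a torus. Let $U$ be a quasi-affine
$G$-scheme of finite type over $S$ with a good quotient $X$ which is separated and
of finite type. Then $U$ admits an equivariant immersion in a smooth
quasi-projective $G$-scheme with a proper good quotient $E$, such that the induced
morphism $X\to E$ is an immersion.
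\end{theorem}
\begin{proof}
The morphism $U\to X$ is cohomologically affine and hence affine
\cite[Prop.~3.3]{Alp}. Apply Proposition~\ref{P:embedding} with $Y=S$. By
Proposition~\ref{P:git} and the theorem just quoted, $Z^\sst$ contains $U$ and has a
proper good quotient $E$. The closed subscheme $\ol U\cap Z^\sst$ has as good
quotient a closed subspace $E'\subseteq E$ \cite[Lem.~4.14]{Alp}.

Two geometric points $z,z'$ of $\ol U\cap Z^\sst$ have the same image in $E'$ if and
only if their orbit closures meet \cite[Thm.~4.16]{Alp}. Suppose that they do and
that $z$ lies in $U$. By Proposition~\ref{P:git}\,\eqref{PI:section} the orbit
closure of $z$ lies in $U$. As $U$ is open and invariant, $z'$ lies in $U$ too. Thus
$U$ is the preimage of an open subspace of $E'$. This subspace is a good quotient of
$U$, so it is $X$.
\end{proof}

It remains to see that every $X$ is such a quotient. For toric prevarieties with
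affine diagonal this is known from~\cite{AH}.

\begin{proposition}\label{P:presentation}
Let $X$ be a separated noetherian algebraic space.
\begin{enumerate}
\item If $X$ is defined over $\QQ$, then it is a good quotient by some $\GL_n$ of a
quasi-affine scheme of finite type over $X$.
\item If $X$ is a scheme, then the same holds with a split torus in place of
$\GL_n$, in any characteristic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta\colon\sG\otimes\sH\to\sO_X$ be a pairing of coherent sheaves and let $N$
be the standard representation of $\GL_n$. Let $U(\beta,n)$ be the affine $X$-space
which parametrizes pairs of homomorphisms $a\colon\sG\to N\otimes\sO$ and
$b\colon\sH\to N^\vee\otimes\sO$ with $\langle a,b\rangle=\beta$. Its algebra is the
base change of $A=\Sym(\sG\otimes N^\vee)\otimes\Sym(\sH\otimes N)$ along
$\beta\colon\Sym(\sG\otimes\sH)\to\sO_X$. We claim that $X$ is the good quotient of
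$U(\beta,n)$ in two cases:
\begin{itemize}
\item[(a)] $X$ is defined over $\QQ$ and $\sG$ is \'etale-locally generated by $n$
sections;
\item[(b)] $n=1$ and $\beta(g,h)\beta(g',h')=\beta(g,h')\beta(g',h)$ for all local
sections $g,g'$ of $\sG$ and $h,h'$ of $\sH$.
\end{itemize}
In both cases the group is linearly reductive, so invariants commute with the base
change. In case (a), Cauchy's formula identifies
$\Sym(\sG\otimes\sH)\to A^{\GL_n}$ with the projection of
$\bigoplus_\alpha\mathbb{S}_\alpha\sG\otimes\mathbb{S}_\alpha\sH$ onto the summands
where the partition $\alpha$ has at most $n$ parts. The other summands vanish, so
this map is an isomorphism. In case (b), the map
$\Sym(\sG\otimes\sH)\to A^{\Gm}=\bigoplus_m\Sym^m\sG\otimes\Sym^m\sH$ is surjective.
Its kernel is generated by the elements
$(g\otimes h)(g'\otimes h')-(g\otimes h')(g'\otimes h)$, and $\beta$ kills these.
This proves the claim.

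(i) Let $u\colon X'\to X$ be an \'etale surjection from an affine scheme. Then $u$ is
affine. Put $\sB=u_*\sO_{X'}$. For a quasi-coherent subsheaf
$\sO_X\subseteq\sG\subseteq\sB$, let $\Spl(\sG)$ be the affine $X$-space of
retractions $\sG\to\sO$. On $\Spl(\sB)$, every quasi-coherent sheaf $\sF$ is a
direct summand of $\sF\otimes\sB$. The latter is a direct image from the affine
scheme $\Spl(\sB)\times_XX'$ and has no higher cohomology. By Serre's criterion
\cite[Tag 07V6]{Stacks}, $\Spl(\sB)$ is affine. It is the limit of the $\Spl(\sG)$
with $\sG$ coherent. So $\Spl(\sG)$ is affine for some coherent $\sG$
\cite[Tag 07SE]{Stacks}.

Let $\sH=\sG^\vee$, let $\beta$ be the evaluation, and put $U=U(\beta,n)$ with $n$
as in (a). The diagonal of $u$ gives a retraction $h$ of $\sO\to\sG$ over $X'$, and
$\langle a(1),b(h)\rangle=1$. So the coordinates $t_1,\dots,t_n$ of $a(1)$ have no
common zero on $U$. On $U_{t_i}$, the $i$th coordinate of $a$ divided by $t_i$ is a
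retraction. It defines a morphism $U_{t_i}\to\Spl(\sG)$ of affine $X$-spaces, which
is therefore affine. Thus every $U_{t_i}$ is affine, and $U$ is quasi-affine.

(ii) Choose a finite affine open cover $X=\bigcup X_i$. Fix $i$, let
$j\colon X_i\to X$ be the inclusion and let $\sI$ be the ideal of its complement. As
$j$ is affine, $\sI\cdot j_*\sO=j_*\sO$. So there is a coherent subsheaf
$\sG\subseteq j_*\sO$ with $1\in\sI\sG$. The identity in (b) holds over $X_i$ for the
evaluation pairing of $\sG$ and $\sG^\vee$. Hence it holds everywhere for its
restriction $\beta$ to $\sH=\sI^m\sG^\vee$, if $m\gg0$. Put $U_i=U(\beta,1)$. The
function $t_i=a(1)$ on $U_i$ is invertible over $X_i$ and vanishes elsewhere. Let $U$
be the fiber product of the $U_i$ over $X$, with the product action. Its good
quotient is $X$. The open sets $U_{t_i}$ are the preimages of the $X_i$. They are
affine and cover $U$, so $U$ is quasi-affine.
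\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Proposition~\ref{P:presentation} and Theorem~\ref{T:good} give an immersion of $X$
in a proper good quotient $\rho\colon Z^\sst\to E$, where $Z$ is a tower of
projective bundles over $S$. In case (i) the space $E$ is normal, and it has rational
singularities by Boutot's theorem~\cite{Bou}.

In case (ii) the group is a torus $T$. Then $E$ is flat over $S$ and its formation
commutes with base change \cite[Thm.~4.16, Prop.~4.7]{Alp}. By the slice
theorem~\cite{AHR}, a geometric fiber of $E$ is \'etale-locally the quotient of a
linear representation by a diagonalizable group scheme. Such a quotient is a normal
affine toric variety.

Finally we show that $E$ is a scheme. Let $x\in E$ be a closed point and let $z$ be a
point of $Z^\sst$ over the closed point of $[Z^\sst/T]$ above $x$. Some power of an
ample $T$-line bundle on $Z$ has a semi-invariant section which vanishes on
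$Z\setminus Z^\sst$ but not at $z$. Its non-vanishing locus $\Omega$ is affine and
invariant, and it contains $\rho^{-1}(x)$. As $\rho$ maps invariant closed sets to
closed sets, $x$ has an open neighborhood $E'$ with $\rho^{-1}(E')\subseteq\Omega$.
The invariant closed subsets $\rho^{-1}(x)$ and $\Omega\setminus\rho^{-1}(E')$ of
$\Omega$ are disjoint. So some invariant function $g$ on $\Omega$ is $1$ on the first
and $0$ on the second. Then $\Omega_g=\rho^{-1}(E'_g)$, and
$E'_g=\Spec\Gamma(\Omega_g,\sO)^T$ is an affine neighborhood of $x$.
\end{proof}

\section{Applications}\label{S:applications}

The first application is the global factorization which is often imposed as a
hypothesis in intersection theory.

\begin{corollary}
Let $X$ be as in Theorem~\ref{T:main} and let $f\colon X\to B$ be an $S$-morphism to
a separated algebraic space. Then $f$ factors as an immersion followed by a smooth
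and proper morphism with finite diagonal. The immersion is closed if $f$ is proper.
If $X$ is an algebraic space and $S$ is the spectrum of a field of characteristic
zero, then the second morphism can be chosen representable.
\end{corollary}
\begin{proof}
Use $X\to X\times_SB\to E\times_SB\to B$.
\end{proof}

The second application relates the embedding problem to Totaro's question whether
separated algebraic spaces have the resolution property \cite[Question~1]{Tot}. The
implication (iii)$\Rightarrow$(i) below is elementary and we claim no novelty for
it.

\begin{corollary}\label{C:converse}
For a separated algebraic space $X$ of finite type over $S$ the following are
equivalent:
\begin{enumerate}
\item $X$ has the resolution property.
\item Every algebraic space which is finite over $X$ is a closed subspace of a smooth
separated algebraic space over $S$.
\item For every coherent sheaf $\sF$, the square-zero thickening
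$X[\sF]=\Spec_X(\sO_X\oplus\sF)$ admits an immersion in a smooth algebraic stack
over $S$.
\end{enumerate}
In particular, over a field of characteristic zero, all proper algebraic spaces embed
in smooth proper algebraic spaces if and only if they all have the resolution
property.
\end{corollary}
\begin{proof}
The resolution property passes to affine $X$-spaces of finite type, so
(i)$\Rightarrow$(ii) is Theorem~\ref{T:main}\,\eqref{TI:nbhd}. Clearly
(ii)$\Rightarrow$(iii). Suppose that $X[\sF]$ is a substack of a smooth stack $E$. The
locus in $E$ with unramified stabilizers is open, so we may assume that $E$ is
Deligne--Mumford. Then the vector bundle $\Omega_{E/S}|_X$ surjects onto
$\Omega_{X[\sF]/X}|_X\cong\sF$. The last assertion follows in the same way from
Theorem~\ref{T:main}\,\eqref{TI:char0}.
\end{proof}

\appendix

\section{Equivariant elimination of indeterminacy}\label{A:indet}

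The idea of replacing an ideal by the sum of its translates is taken from Reichstein
and Youssin~\cite{RY}.

\begin{lemma}\label{L:indet}
Let $P$ be a projective $G$-scheme and $U\subseteq P$ a schematically dense invariant
open subscheme. Let $q\colon U\to Q$ be an equivariant morphism to a proper algebraic
space over $S$. Then there is an invariant ideal $\mathfrak b\subseteq\sO_P$, trivial
on $U$, such that $q$ extends equivariantly to the blow-up of $\mathfrak b$.
\end{lemma}
\begin{proof}
Apply \cite[Cor.~5.7.12]{RG} to the closure of the graph of $q$. This gives an ideal
$\mathfrak a$, trivial on $U$, such that $q$ extends to the blow-up of $\mathfrak a$.
Let $J$ be the inverse image of $\mathfrak a$ under the action $G\times P\to P$. The
$\ZZ$-module $\ZZ[G]$ is free. So $J$ has a content ideal $\mathfrak b\subseteq\sO_P$,
generated by the coefficients of its sections in a basis of $\ZZ[G]$. The formation of
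the content commutes with base change. The subscheme $V(\mathfrak b)$ parametrizes the
points whose orbit map factors through $V(\mathfrak a)$. It is therefore invariant, and
it is disjoint from $U$.

Let $P'$ be the blow-up of $\mathfrak b$. On $G\times P'$ we have
$J\sO=\mathfrak b\cdot J'$, where $J'$ has unit content. So the complement $\Omega$ of
$V(J')$ is smooth and surjective over $P'$. On $\Omega$ the ideal $J\sO$ is invertible,
and hence $(g,x)\mapsto g^{-1}q(gx)$ is a well-defined morphism $\Omega\to Q$. Over $U$
it equals $(g,x)\mapsto q(x)$. Since $U$ is schematically dense in $P'$ and $Q$ is
separated, this morphism descends to $P'$ and the result is equivariant.
\end{proof}

\section{A relation in equivariant $K$-theory}\label{A:K}

The first half of the next proof is the familiar observation that the $K$-theory of an
action with finite stabilizers has finite support over the representation ring,
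cf.~\cite{EG}. The second half is Heller's criterion~\cite{Hel}.

\begin{proposition}\label{P:K}
Let $V$ be a representation and let $W\subseteq V$ be the open subscheme, over $\ZZ$, of
points with finite stabilizer. There are representations $F_1$ and $F_2$ such that:
\begin{enumerate}
\item the characters of $F_1$ and $F_2$ differ on every non-trivial cocharacter;
\item the bundles $F_i\otimes\sO_W$ have equivariant filtrations by subbundles whose
corresponding graded pieces are equivariantly isomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $K^G(W)$ for the Grothendieck group of $G$-vector bundles on $W$, and let
$B\supseteq T$ be a Borel subgroup. The map $K^G(W)\to K^G(W\times G/B)=K^B(W)$ is
injective by the projective bundle theorem. The scheme $W$ is regular and quasi-affine,
and $[W/T]\to[W/B]$ is a tower of torsors under line bundles. So $K^B(W)\to K^T(W)$ is
bijective by homotopy invariance. See \cite[Thms.~3.1, 4.1 and~5.7]{Tho} for these
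facts.

Let $\lambda$ be a non-trivial cocharacter of $T$. The fixed subspace $V^\lambda$ does
not meet $W$. By the Koszul complex, the element $e_\lambda=\prod(1-\chi^{-1})$ of the
representation ring $R(T)$ maps to zero in $K^T(W)$. Here $\chi$ runs over the weights
of $V$ with $\langle\chi,\lambda\rangle\neq0$, counted with multiplicity. Let
$t\in T(\CC)$ be a common zero of all the $e_\lambda$. Then the weights $\chi$ of $V$
with $\chi(t)=1$ lie in no hyperplane $\lambda^\perp$, so they generate a subgroup of
finite index in the character lattice. Hence there are only finitely many such $t$, and
$\QQ\otimes R(T)/(e_\lambda)_\lambda$ is finite-dimensional.

Let $N$ be the sum of the standard representations of the factors of $G$. By the above
there is a non-zero polynomial $p\in\ZZ[x]$ with $p([N])=0$ in $K^G(W)$. Write
$p=p_1-p_2$ with non-negative coefficients and put $K_i=p_i(N)$. On a non-trivial
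cocharacter, the character of $N$ is a non-constant Laurent polynomial, and so it is not
a root of $p$. Thus $K_1$ and $K_2$ satisfy (i), and $[K_1]=[K_2]$ in $K^G(W)$.

This equality is a signed sum of defining relations of $K^G(W)$. Taking the direct sum
of the relations of each sign, we find exact sequences $0\to M_i'\to M_i\to M_i''\to0$
of $G$-vector bundles on $W$, for $i=1,2$, such that
$$K_1\oplus M_1\oplus M_2'\oplus M_2''\;\cong\;K_2\oplus M_2\oplus M_1'\oplus M_1''.$$
Call this bundle $C$. Both $K_1\oplus C$ and $K_2\oplus C$ are extensions of
$M_1''\oplus M_2''$ by $K_1\oplus K_2\oplus M_1'\oplus M_2'$. As $W$ is quasi-affine,
(R) gives a representation $F$ and a surjection $F\otimes\sO_W\to C$. Then the
representations $F_i=K_i\oplus F$ satisfy (i). They also satisfy (ii), the three graded
pieces being the kernel of $F\otimes\sO_W\to C$ and the two bundles just named.
\end{proof}

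\section{Complete collineations}\label{A:col}

We recall the following classical facts, which hold over $\ZZ$; see \cite{Vai},
\cite[\S1]{Laf} and~\cite{Kau}. Let $A$ and $B$ be vector bundles of the same rank
$n\geq1$ on a scheme. The scheme of complete collineations is a closed subscheme
$$\Col(A,B)\subseteq\prod_{i=1}^n\PP\bigl(\Hom(\textstyle\bigwedge^iA,\bigwedge^iB)\bigr)$$
which is functorial in $(A,B)$ for isomorphisms and base change. It is a
Zariski-locally trivial bundle, and its fiber is a smooth projective compactification of
$\PGL_n$. An isomorphism $u\colon A\to B$ defines the section $([\bigwedge^iu])_i$. By
the \emph{tautological line bundles} we mean the $n$ bundles $\sO(-1)$.

A point of $\Col(A,B)$ with values in a field is the same as a sequence of non-zero
linear maps
$$u_1\colon A\to B,\qquad
u_{j+1}\colon\ker u_j\to\operatorname{coker}u_j\quad(1\leq j<s),$$
each given up to a scalar, such that $u_s$ is bijective. Let $n_j$ be the rank of $u_j$.
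For $i=n_1+\dots+n_j$, the $i$th tautological line is spanned by the map induced by
$\bigwedge^{n_1}u_1\otimes\dots\otimes\bigwedge^{n_j}u_j$.

\begin{lemma}\label{L:col}
Let $A$ and $B$ be representations of $\Gm$ over a field. Suppose that $\Gm$ fixes a
rational point of $\Col(A,B)$ and has weight zero on all tautological lines at this
point. Then $A$ and $B$ are isomorphic.
\end{lemma}
\begin{proof}
By induction on $j$, the source and target of $u_j$ are representations and $u_j$ is an
eigenvector, say of weight $w_j$. The hypothesis gives $n_1w_1+\dots+n_jw_j=0$ for all
$j$. So all $u_j$ are equivariant. Now $A$ is isomorphic to the sum of their coimages,
and $B$ is isomorphic to the sum of their images.
\end{proof}

\end{document}
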